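\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\N{{\mathbb N}}\def\R{{\mathbb R}}
\def\CA{{\mathcal A}}\def\CB{{\mathcal B}}\def\CC{{\mathcal C}}
\def\CE{{\mathcal E}}\def\CL{{\mathcal L}}\def\CM{{\mathcal M}}
\def\CN{{\mathcal N}}\def\CR{{\mathcal R}}\def\CS{{\mathcal S}}
\def\GA{{\mathfrak A}}\def\GB{{\mathfrak B}}\def\GJ{{\mathfrak J}}
\def\d{{\mathrm d}}\def\ci{{\mathrm i}}
\def\eps{\varepsilon}\def\vs{\varsigma}
\def\spL{L^{\mathrm{sp}}}\def\ID{\mathcal{ID}(\boxplus)}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\Tr}{Tr}

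\begin{document}
\title{The Structure of General\\ Free Completely Random Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the structure of an arbitrary free completely random measure on a $\delta$-ring. With no assumption of positivity, moments or $\sigma$-finiteness, such a measure splits uniquely into a purely atomic part and a diffuse free L\'evy basis. This removes all the extra hypotheses from the decomposition theorems of Collet, Leisen and Thorbj{\o}rnsen. The diffuse part is then written as the sum of a drift, a semicircular basis and a compensated free Poisson integral. This is an identity of operators and not only of laws: its ingredients are unique, are free, and generate the same von Neumann algebra as the given measure. Finally, the results are extended to rings of sets and to non-commuting tuples.
\end{abstract}

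\section{Introduction}

A theorem of J.F.C.~Kingman \cite{Ki} states that, under a mild finiteness condition, a positive random measure with independent values on disjoint sets consists of fixed atoms, a deterministic measure and a Poisson sum of point masses. For real valued random set functions, the infinite divisibility of the atomless part goes back to Pr\'ekopa \cite{Pr}. The infinitely divisible case was studied further in \cite{RR} and \cite{Pe}.

Collet, Leisen and Thorbj{\o}rnsen \cite{CLT} introduced the free counterpart of these objects, the free completely random measures (FCRMs). They proved that an FCRM $M$ on a $\delta$-ring $\CE$ is the sum of a purely atomic part and a free L\'evy basis, provided that countably many sets from $\CE$ cover the space and one of the following conditions holds:
\begin{itemize}
\item $M$ is positive and its first moment measure is $\sigma$-finite \cite[Theorem~3.6]{CLT}.
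\item Every $M(E)$ has a second moment, and the variance of $M(E_n)$ tends to $0$ whenever $E_n\downarrow\emptyset$ \cite[Theorem~3.9]{CLT}.
\end{itemize}
These conditions exclude, for instance, measures with a free Cauchy component or a positive free stable component. The same paper gives a L\'evy-It\^o decomposition \emph{in law}: an auxiliary basis, built from a semicircular basis and a free Poisson random measure, has the same marginals as a given free L\'evy basis.

In this paper we show that none of these hypotheses is needed, and that the decomposition holds for the operators themselves. Our main result (Theorems~\ref{thm:kingman} and~\ref{thm:main}) is that \emph{every} FCRM on a $\delta$-ring has a unique representation
\begin{equation}\label{eq:main}
M(E)=\sum_{\eps\in I(E)}T_\eps+\Theta(E)+G(E)
+\lim_{n\to\infty}\int_{E\times\{|t|>1/n\}}\big(t\,P(\d x,\d t)-\vs(t)\,F(\d x,\d t)\big).
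\end{equation}
Here the $T_\eps$ are the values of $M$ at its atoms, and the remaining terms have no atoms: $\Theta$ is a signed measure, $G$ is a semicircular basis, $P$ is a free Poisson random measure with intensity $F$, and $\vs$ is a truncation function. The $T_\eps$, $G$ and $P$ are free and generate the von Neumann algebra of $M$. We also determine exactly which data occur in \eqref{eq:main}.

The proof has two parts. First, evaluating subordination functions at one point produces a complex measure which controls $M$. It plays the role of Kingman's Laplace transforms and of the moment measures in \cite{CLT}. Secondly, $P$ is recovered from $M$ through limits of sums $\sum_Af(M(A))$ over fine partitions.

Both parts have precursors. The Voiculescu transform was used as an additive functional on the free divisors of a law by Chistyakov and G\"otze \cite{CG} and by Williams \cite{Wi}. Our summability condition for the atoms is the unconditional version of the one in Bercovici's free three series theorem \cite{Be}. For free L\'evy processes, the L\'evy-It\^o decomposition in law is due to Barndorff-Nielsen and Thorbj{\o}rnsen \cite{BNT}, and sums of powers of increments were studied by Anshelevich \cite{An} in the bounded case. Anshelevich and Wang \cite{AW} proved that such sums converge in law in general. They obtained convergence in probability for compound Poisson processes and for the quadratic variation of symmetric processes. Yang \cite{Ya} proved a further convergence theorem for higher variations, and used it to identify the algebras generated by arbitrary free L\'evy processes. We therefore claim no novelty for the stationary case of Theorem~\ref{thm:var}. Yang also obtained a multivariable L\'evy-It\^o decomposition from free cumulants, and thus in the presence of all moments. We borrow the Hilbert algebra idea of that work in Section~\ref{sec:tuples}.

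Section~\ref{sec:prelim} lists the known results that we use. In Section~\ref{sec:kingman} we separate the atoms from the diffuse part, and in Section~\ref{sec:LI} we derive \eqref{eq:main} and specialize it to positive measures. Section~\ref{sec:rings} treats rings of sets and finitely additive measures. Section~\ref{sec:tuples} treats tuples, which include non-selfadjoint random measures. The limit theorem behind \eqref{eq:main} is proved in the final Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The measure topology}

Throughout, $\CM$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and scalars are identified with multiples of the unit. The operators affiliated with $\CM$ form a complete metrizable topological $*$-algebra in the measure topology, and those affiliated with a von Neumann subalgebra form a closed subalgebra. Limits of operators refer to this topology unless otherwise stated. Such limits preserve freeness \cite[Proposition~5.4]{BNT} and entail weak convergence of the spectral distributions $\spL\{\cdot\}$. We write $W^*(\cdot)$ for the von Neumann algebra generated by a family of selfadjoint affiliated operators.

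Put $\vs(t)=\max\{-1,\min\{t,1\}\}$. For selfadjoint $a$ define
\[
d(a)=|\tau(\vs(a))|+\tau(\vs(a)^2).
\]
This number depends only on $\spL\{a\}$ and vanishes only for $a=0$. Moreover $a_n\to0$ if and only if $d(a_n)\to0$. For selfadjoint $a_1,\dots,a_n$ we have
\begin{equation}\label{eq:sums}
\tau\Big(1_{\R\setminus\{0\}}\Big(\sum_ja_j\Big)\Big)\le\sum_j\tau\big(1_{\R\setminus\{0\}}(a_j)\big),
\qquad
\Big\|\sum_j(a_j-\tau(a_j))\Big\|_2^2\le\sum_j\|a_j\|_2^2,
\end{equation}
where in the second inequality the $a_j$ are assumed to be free and to lie in $L^2(\tau)$.

\subsection{Free random measures}\label{sub:frm}

Let $\CE$ be a ring of subsets of a set $X$, and put $\CE_U=\{E\in\CE\mid E\subseteq U\}$ for $U\in\CE$. If $\CE$ is a $\delta$-ring, i.e.\ closed under countable intersections, then $\CE_U$ is a $\sigma$-algebra on $U$.

We use the terminology of \cite{CLT}. A family $M=\{M(E)\mid E\in\CE\}$ of selfadjoint affiliated operators is a \emph{finitely additive free random measure} (FAFRM) if, for disjoint $E_1,\dots,E_n$, the operators $M(E_j)$ are free with sum $M(\bigcup_jE_j)$. It is an \emph{FCRM} if moreover $M(E_n)\to0$ whenever $E_n\downarrow\emptyset$; equivalently, $M$ is countably additive. An FCRM is a \emph{free L\'evy basis} if every $\spL\{M(E)\}$ belongs to the class $\ID$ of freely infinitely divisible laws.

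Finitely many sets from $\CE$ are always unions of members of one finite disjoint family. This has two consequences for an FAFRM $M$.
\begin{itemize}
\item[(M1)] The algebras $W^*(M(B)\mid B\in\CE_{A_j})$ are free when the $A_j$ are disjoint (see the proof of \cite[Lemma~3.4]{CLT}).
\item[(M2)] Let $M'$ be an FAFRM with the same marginal laws as $M$. By \cite[Propositions~A.1 and~A.4]{CLT} there is a trace preserving isomorphism $W^*(M')\to W^*(M)$. It extends to an isomorphism of the topological $*$-algebras of affiliated operators, which sends $M'(E)$ to $M(E)$ for all $E$.
\end{itemize}
We shall also use Sierpi\'nski's theorem, by which an atomless finite measure space can be cut into $n$ pieces of equal measure for every $n$.

\subsection{Subordination}

For selfadjoint $a$ and $z\in\C^+$ put $H_a(z)=1/\tau((z-a)^{-1})$ and $g_z(t)=t/(z-t)$. Then
\begin{equation}\label{eq:g}
\tau(g_z(a))=\frac{z}{H_a(z)}-1.
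\end{equation}
Let $\Omega$ be the class of analytic maps $\omega\colon\C^+\to\C^+$ such that $\omega(\ci y)/\ci y\to1$ as $y\to\infty$. It contains every $H_a$ and is closed under composition, and its members satisfy $\im\omega(z)\ge\im z$. If $a$ and $b$ are free, there exist $\omega_1,\omega_2\in\Omega$ such that
\begin{equation}\label{eq:subord}
H_{a+b}(z)=H_a(\omega_1(z))=H_b(\omega_2(z))=\omega_1(z)+\omega_2(z)-z,\qquad(z\in\C^+).
\end{equation}
No moments are required; see \cite{Bi} and \cite[Theorem~4.1]{BB}. Since $H_a$ is injective on a truncated cone at infinity \cite{BV}, $\omega_1$ is the only member of $\Omega$ with $H_a\circ\omega_1=H_{a+b}$.

\subsection{Free L\'evy bases}\label{sub:flb}

The class $\ID$ is weakly closed. By \cite[Theorem~1]{BP} it contains every weak limit of convolutions $\nu_{n,1}\boxplus\dots\boxplus\nu_{n,n}$ for which $\max_j\nu_{n,j}(\{|t|>\delta\})\to0$ for all $\delta>0$. If $\spL\{a\}\in\ID$, the free cumulant transform $\CC_a$ is analytic on $\C^-$. Its definition and analytic continuation give
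\begin{equation}\label{eq:Cg}
\CC_a\big(1/H_a(z)\big)=\tau(g_z(a)),\qquad(z\in\C^+).
\end{equation}
Within $\ID$, weak convergence is equivalent to pointwise convergence of these transforms on the negative imaginary axis \cite[Proposition~2.2]{CLT}.

Let $\CE$ be a $\delta$-ring. We apply the following results of \cite{CLT} on each $(U,\CE_U)$ separately, so that no covering sequence for $X$ is needed. A \emph{triplet} $(\Theta,\Sigma,F)$ consists of a signed measure $\Theta\colon\CE\to\R$, a measure $\Sigma\colon\CE\to[0,\infty)$ and a set function $F$ on $\bigcup_U\CE_U\otimes\CB(\R)$. We require that $F$ is a measure on each $\CE_U\otimes\CB(\R)$, and that each $F_E=F(E\times\cdot)$ is a L\'evy measure. By \cite[Proposition~4.2]{CLT}, a free L\'evy basis $M$ has a unique triplet such that
\begin{equation}\label{eq:LK}
\CC_{M(E)}(u)=u\Theta(E)+u^2\Sigma(E)+\int_\R\Big(\frac1{1-tu}-1-u\vs(t)\Big)F_E(\d t),\qquad(u\in\C^-).
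\end{equation}
With a triplet we associate the measure $\kappa(E)=|\Theta|(E)+\Sigma(E)+\int\vs^2\,\d F_E$.

Let $\CA_F$ be the $\delta$-ring of sets of finite $F$-measure. A \emph{L\'evy-It\^o pair} for $(\Sigma,F)$ consists of free L\'evy bases $G$ on $\CE$ and $P$ on $\CA_F$ with the following properties:
\begin{itemize}
\item $G(E)$ is centered semicircular with variance $\Sigma(E)$.
\item $P(C)$ is free Poisson with parameter $F(C)$.
\item $W^*(G)$ and $W^*(P)$ are free.
\end{itemize}
Such pairs exist in a suitable $W^*$-probability space, by \cite[Theorem~3.3]{CLT} and a free product.

For real Borel functions $h$ with $\int\min\{1,|h|\}\,\d F_E<\infty$, the integral $P_h(E)=\int_{E\times\R}h(t)\,P(\d x,\d t)$ is defined in \cite[Section~5]{CLT}. It is linear in $h$, its law lies in $\ID$, and
\[
\CC_{P_h(E)}(u)=\int_\R\Big(\frac1{1-uh(t)}-1\Big)F_E(\d t).
\]
In particular $P_{h_n}(E)\to P_h(E)$ if $h_n\to h$ pointwise and $|h_n|\le|h|$. Approximation by simple functions shows that $\varphi\mapsto\int\varphi\,\d P$ is a positive contraction from $L^1(U\times\R,F)$ to $L^1(\tau)$. It also shows that, for bounded $h\in L^1(F_E)$,
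\begin{equation}\label{eq:Pmom}
\tau(P_h(E))=\int h\,\d F_E,\qquad
\|P_h(E)\|_2^2=\int h^2\,\d F_E+\Big(\int h\,\d F_E\Big)^2.
\end{equation}
Finally, by \cite[Lemma~6.3 and Corollary~6.4]{CLT}, for any L\'evy-It\^o pair the formula
\begin{equation}\label{eq:model}
M(E)=\Theta(E)+G(E)+\lim_{n\to\infty}\Big(\int_{E\times\{|t|>1/n\}}t\,P(\d x,\d t)-\int_{\{|t|>1/n\}}\vs\,\d F_E\Big)
\end{equation}
defines a free L\'evy basis with triplet $(\Theta,\Sigma,F)$.

\section{Decomposition of a general FCRM}\label{sec:kingman}

\begin{definition}
Let $M$ be an FCRM on a $\delta$-ring $\CE$.
\begin{itemize}
\item[(a)] A set $A\in\CE$ is \emph{null} if $M$ vanishes on $\CE_A$. It is an \emph{atom} if it is not null and, for every $B\in\CE_A$, one of $B$ and $A\setminus B$ is null. We call $M$ \emph{diffuse} if it has no atoms.
\item[(b)] A \emph{point} of $\CE$ is a non-zero measure $\eps\colon\CE\to\{0,1\}$. For a set $I$ of points put $I(E)=\{\eps\in I\mid\eps(E)=1\}$.
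\item[(c)] We call $M$ \emph{purely atomic} if there are a set $I$ of points and free non-zero selfadjoint operators $(T_\eps)_{\eps\in I}$ such that each $I(E)$ is countable and $M(E)=\sum_{\eps\in I(E)}T_\eps$, in any order of summation.
\end{itemize}
\end{definition}

If every $\CE_U$ is countably generated, the points are just the non-zero Dirac measures. For a free L\'evy basis the null sets are those of $\kappa$, so the basis is diffuse exactly when $\kappa$ is atomless.

\begin{theorem}\label{thm:kingman}
Let $M$ be any FCRM on a $\delta$-ring $\CE$. Then $M=M_a+M_c$ for a unique purely atomic FCRM $M_a$ and a unique diffuse FCRM $M_c$. The family $(T_\eps)_{\eps\in I}$ representing $M_a$ is also unique, and the following assertions hold:
\begin{itemize}
\item[(i)] For each $U\in\CE$ there is a set $\GA_U\in\CE_U$ such that $M_a(E)=M(E\cap\GA_U)$ and $M_c(E)=M(E\setminus\GA_U)$ for all $E\in\CE_U$.
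\item[(ii)] $M_c$ is a free L\'evy basis.
\item[(iii)] $\sum_{\eps\in I(E)}d(T_\eps)<\infty$ for all $E\in\CE$.
\item[(iv)] The algebras $W^*(M_c)$ and $W^*(T_\eps)$, $\eps\in I$, are free and generate $W^*(M)$.
\end{itemize}
\end{theorem}

\subsection{A control measure}

We write $x\asymp y$ if $c^{-1}y\le x\le cy$ for a constant $c\ge1$.

\begin{lemma}\label{lem:gauge}
Let $K\subseteq\C^+$ be compact. Then $|\tau(g_z(a))|\asymp d(a)$, uniformly over $z\in K$ and all selfadjoint $a$.
\end{lemma}

\begin{proof}
We have $zg_z(t)=t+t^2/(z-t)$, and this function is bounded on $K\times\R$. Hence there are $c_1,c_2>0$ such that, on $K\times\R$,
\[
|zg_z(t)-\vs(t)|\le c_1\vs(t)^2,\qquad
-\im(zg_z(t))=\frac{t^2\im z}{|z-t|^2}\ge c_2\vs(t)^2.
\]
The first inequality gives $|z\tau(g_z(a))|\le(1+c_1)d(a)$. The second gives $\tau(\vs(a)^2)\le c_2^{-1}|z\tau(g_z(a))|$. Using the first once more, we get $|\tau(\vs(a))|\le(1+c_1/c_2)|z\tau(g_z(a))|$.
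\end{proof}

Consider now an FAFRM $M$ on a ring $\CE$. Fix $U\in\CE$ and put $w=H_{M(U)}(\ci)$. For $E\in\CE_U$ the operator $M(U)$ is the free sum of $M(E)$ and $M(U\setminus E)$. So there is a unique $\omega_E\in\Omega$ with $H_{M(E)}\circ\omega_E=H_{M(U)}$. We define $m(E)\in\C$ and $\xi(E),\mu(E)\in\R$ by
\[
m(E)=\omega_E(\ci)-w=\xi(E)-\ci\mu(E).
\]

\begin{lemma}\label{lem:m}
In this setting the following hold, with constants independent of $E\in\CE_U$:
\begin{itemize}
\item[(i)] $m$ is finitely additive, and $0\le\mu(E)\le\im w-1$.
\item[(ii)] $d(M(E)-\xi(E))\asymp\mu(E)$.
\item[(iii)] If $m$ is bounded, then $d(M(E))\asymp|m(E)|$.
\item[(iv)] If $M(E_n)\to0$, then $m(E_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $A,B\in\CE_U$ be disjoint, and let $\omega_1,\omega_2$ be given by \eqref{eq:subord} for $a=M(A)$ and $b=M(B)$. By uniqueness, $\omega_A=\omega_1\circ\omega_{A\cup B}$ and $\omega_B=\omega_2\circ\omega_{A\cup B}$. Hence
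\[
\omega_A+\omega_B=\omega_{A\cup B}+H_{M(A\cup B)}\circ\omega_{A\cup B}=\omega_{A\cup B}+H_{M(U)}.
\]
Evaluation at $\ci$ gives $m(A)+m(B)=m(A\cup B)$. The bounds on $\mu$ follow from
\[
1\le\im\omega_E(\ci)\le\im H_{M(E)}(\omega_E(\ci))=\im w.
\]

(ii) and (iii). For $s\in\R$ and $z=w+m(E)-s$ we have $H_{M(E)-s}(z)=w$. So by \eqref{eq:g},
\[
\tau\big(g_z(M(E)-s)\big)=\frac{m(E)-s}{w}.
\]
For $s=\xi(E)$ the number $z=w-\ci\mu(E)$ stays in a compact subset of $\C^+$, by (i). The same is true for $s=0$ if $m$ is bounded, because $\im z\ge1$. Now apply Lemma~\ref{lem:gauge}.

(iv) Put $z_n=\omega_{E_n}(\ci)$. Since $\im z_n\ge1$,
\[
\Big|\frac1w-\frac1{z_n}\Big|=\Big|\tau\big((z_n-M(E_n))^{-1}\big)-\frac1{z_n}\Big|
\le\tau\big(\min\{2,|M(E_n)|\}\big)\longrightarrow0.
\]
Thus $z_n\to w$.
\end{proof}

\begin{proposition}\label{prop:control}
Let $M$ be an FCRM on a $\delta$-ring $\CE$, and let $U\in\CE$. There is a finite measure $\lambda$ on $\CE_U$, with the same null sets as $M$, such that $d(M(E))\le\lambda(E)$ for all $E\in\CE_U$.
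\end{proposition}

\begin{proof}
By Lemma~\ref{lem:m}(i) and (iv), $m$ is a complex measure on the $\sigma$-algebra $\CE_U$. Its total variation $|m|$ is therefore finite. By Lemma~\ref{lem:m}(iii), a large multiple of $|m|$ has the required properties.
\end{proof}

We call $\lambda$ a \emph{control measure} for $M$ on $U$.

\subsection{Separation of the atoms}

\begin{lemma}\label{lem:sep}
Let $\CE$ be a $\delta$-ring, $\lambda$ an atomless finite measure on $\CE_U$, and $J$ a countable set of points with $\eps(U)=1$ for all $\eps\in J$. Then there are disjoint $\lambda$-null sets $N_\eps\in\CE_U$, $\eps\in J$, with $\eps(N_\eps)=1$.
\end{lemma}

\begin{proof}
Fix $\eps\in J$. For each $n$ cut $U$ into $n$ pieces of equal $\lambda$-measure, and select the piece of $\eps$-measure $1$. Points in $J$ vanish on sets disjoint from $U$, so distinct ones differ on $\CE_U$. Hence for each $\eps'\in J\setminus\{\eps\}$ we may also select a set in $\CE_U$ of $\eps$-measure $1$ and $\eps'$-measure $0$. Let $N'_\eps$ be the intersection of all the selected sets. Then $N_\eps=N'_\eps\setminus\bigcup_{\eps'\ne\eps}N'_{\eps'}$ is as required.
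\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kingman}]
For an atom $A$ of $M$, put $\eps_A(E)=0$ if $A\cap E$ is null, and $\eps_A(E)=1$ otherwise. This is a point, since it equals $\lambda(A\cap E)/\lambda(A)$ for a control measure $\lambda$ on $A$. We have $M(A\cap E)=\eps_A(E)M(A)$, and so $M(A)\ne0$. If $\eps_A=\eps_{A'}$, then $A\setminus A'$ and $A'\setminus A$ are null, whence $M(A)=M(A')$. Let $I$ be the set of all the points $\eps_A$, and put $T_{\eps_A}=M(A)$.

Fix $U\in\CE$ and a control measure $\lambda$ on $U$. The atoms of $M$ inside $U$ are those of $\lambda$. Choose a maximal disjoint family $(A_n)$ of them. It is countable, and $\lambda$ is atomless off $\GA_U=\bigcup_nA_n$. If $\eps_A(U)=1$, then $A\cap U$ is an atom and agrees with exactly one $A_n$ up to a null set. Thus the $\eps_{A_n}$ enumerate $I(U)$. Countable additivity gives
\[
M(E\cap\GA_U)=\sum_nM(E\cap A_n)=\sum_{\eps\in I(E)}T_\eps,\qquad(E\in\CE_U),
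\]
in any order of summation. The right hand side does not depend on $U$. We call it $M_a(E)$ and put $M_c=M-M_a$, so that (i) holds. Each instance of the axioms for an FCRM involves only subsets of a single $U$, so $M_a$ and $M_c$ are FCRMs.

Assertion (iii) follows from $\sum_nd(M(A_n))\le\lambda(U)$. For (iv), apply (M1) to the sets $U\setminus\GA_U,A_1,A_2,\dots$ and let $U$ increase. In particular $M_a$ is purely atomic.

The atomless measure $\lambda_c=\lambda(\cdot\setminus\GA_U)$ is a control measure for $M_c$ on $U$, so $M_c$ is diffuse. Cut $U$ into pieces $E_{n,1},\dots,E_{n,n}$ of equal $\lambda_c$-measure, and put $\nu_{n,j}=\spL\{M_c(E_{n,j})\}$. Then $\spL\{M_c(U)\}=\nu_{n,1}\boxplus\dots\boxplus\nu_{n,n}$, and for $0<\delta\le1$,
\[
\nu_{n,j}(\{|t|>\delta\})\le\delta^{-2}d(M_c(E_{n,j}))\le\frac{\lambda_c(U)}{n\delta^2}.
\]
Hence (ii) follows from \cite[Theorem~1]{BP}.

For uniqueness, let $M=M'_a+M'_c$ be another such decomposition, with data $(T'_\eps)_{\eps\in I'}$. Put $T_\eps=0$ for $\eps\notin I$ and $T'_\eps=0$ for $\eps\notin I'$. Apply Lemma~\ref{lem:sep} to $J=I(U)\cup I'(U)$ and to the sum of control measures for $M_c$ and $M'_c$ on $U$. This gives $T_\eps=M(N_\eps)=T'_\eps$ for all $\eps\in J$. Since $U$ is arbitrary, the two decompositions coincide.
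\end{proof}

\section{The L\'evy-It\^o decomposition as an operator identity}\label{sec:LI}

We can now state the structure theorem. Throughout this section $\CE$ is a $\delta$-ring.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] Let $M$ be an FCRM on $\CE$ affiliated with $(\CM,\tau)$. Let $(T_\eps)_{\eps\in I}$ be as in Theorem~\ref{thm:kingman}, and let $(\Theta,\Sigma,F)$ be the triplet of $M_c$. Then $\CM$ contains exactly one L\'evy-It\^o pair $(G,P)$ for $(\Sigma,F)$ such that \eqref{eq:main} holds for all $E\in\CE$.
\item[(ii)] The algebras $W^*(G)$, $W^*(P)$ and $W^*(T_\eps)$, $\eps\in I$, are free and generate $W^*(M)$.
\item[(iii)] Conversely, consider a triplet with atomless $\kappa$, a set $I$ of points, and laws $\nu_\eps\ne\delta_0$ such that $\sum_{\eps\in I(E)}d(\nu_\eps)<\infty$ for all $E\in\CE$. These data arise from an FCRM with $\spL\{T_\eps\}=\nu_\eps$. It is unique up to isomorphism in the sense of (M2).
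\end{itemize}
\end{theorem}

The proof rests on the following limit theorem, which is established in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:var}
Let $M$ be given by \eqref{eq:model}, and let $\pi_n$ be finite partitions of a set $E\in\CE$ into sets from $\CE$, with $\max_{A\in\pi_n}\kappa(A)\to0$. Let $f\colon\R\to\R$ be continuous, with $f(t)=\alpha t+\beta t^2+o(t^2)$ as $t\to0$.
\begin{itemize}
\item[(i)] If $f$ is bounded, then
\[
\sum_{A\in\pi_n}\tau\big(f(M(A))\big)\longrightarrow\alpha\Theta(E)+\beta\Sigma(E)+\int(f-\alpha\vs)\,\d F_E.
\]
\item[(ii)] Whether or not $f$ is bounded,
\[
\sum_{A\in\pi_n}f(M(A))\longrightarrow\alpha M(E)+\beta\Sigma(E)+\int_{E\times\R}(f(t)-\alpha t)\,P(\d x,\d t).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) and (ii). Take any L\'evy-It\^o pair $(G',P')$ for $(\Sigma,F)$, in any $W^*$-probability space, and define $M'$ by \eqref{eq:model}. Since $\kappa$ is atomless, every $E\in\CE$ has partitions as in Theorem~\ref{thm:var}. Hence
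\begin{equation}\label{eq:recover}
P'_f(E)=\lim_{n\to\infty}\sum_{A\in\pi_n}f(M'(A)),\qquad(f\in C_c(\R\setminus\{0\})).
\end{equation}
For such $f$ and $E\in\CE_U$, the functions $1_E\otimes f$ span a dense subspace of $L^1(U\times\R,F)$. Integration against $P'$ is $L^1$-contractive, so $P'(C)\in W^*(M')$ for all $C\in\CA_F$. Then $G'(E)\in W^*(M')$ by \eqref{eq:model}. Thus $W^*(G',P')=W^*(M')$.

The bases $M'$ and $M_c$ have the same marginals. The isomorphism in (M2) therefore carries $(G',P')$ to a L\'evy-It\^o pair $(G,P)$ which generates $W^*(M_c)$ and represents $M_c$ through \eqref{eq:model}. Together with Theorem~\ref{thm:kingman}, this proves \eqref{eq:main} and (ii).

If $(G',P')$ is any pair in $\CM$ satisfying \eqref{eq:main}, then $M'=M_c$. So \eqref{eq:recover} and density give $P'=P$, and then $G'=G$.

(iii) In a free product, choose operators $T_\eps$ with laws $\nu_\eps$ and a free L\'evy basis $M_c$ with the given triplet, all free. For finite $J\subseteq I$ put $\delta_J=\sum_{\eps\in J}d(T_\eps)$. By \eqref{eq:sums},
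\[
\Big\|\sum_{\eps\in J}\vs(T_\eps)\Big\|_2^2\le\delta_J+\delta_J^2,
\]
and the support of $\sum_{\eps\in J}(T_\eps-\vs(T_\eps))$ has trace at most $\delta_J$. Hence $\sum_{\eps\in J}T_\eps\to0$ as $\delta_J\to0$. It follows that $M_a(E)=\sum_{\eps\in I(E)}T_\eps$ converges unconditionally. It also follows that $M_a(E_n)\to0$ when $E_n\downarrow\emptyset$, since then $I(E_n)\downarrow\emptyset$. The map $E\mapsto I(E)$ preserves disjoint unions, so $M_a$ and $M_a+M_c$ are FCRMs. By Theorem~\ref{thm:kingman} the latter has the prescribed data. The data determine all marginals, so uniqueness follows from (M2).
\end{proof}

For positive measures we obtain Kingman's representation in its original form. At the level of laws, the conditions on the triplet are those known for free regular measures \cite{AHS}.

\begin{corollary}
Let $M$ be an FCRM on $\CE$ with $M(E)\ge0$ for all $E$. Then $T_\eps\ge0$, $G=0$, each $F_E$ is carried by $(0,\infty)$, and $\int\vs\,\d F_E<\infty$. Moreover
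\[
M(E)=\Theta_0(E)+\sum_{\eps\in I(E)}T_\eps+\int_{E\times(0,\infty)}t\,P(\d x,\d t),\qquad(E\in\CE),
\]
where $\Theta_0$ is an atomless positive measure.
\end{corollary}

\begin{proof}
The $T_\eps$ and the $M_c(E)$ are values of $M$, and hence positive. So the limit in Theorem~\ref{thm:var}(i), applied to $M_c$, is non-negative whenever $f\ge0$ on $[0,\infty)$. Taking $f\le0$ with compact support in $(-\infty,0)$ gives $F_E((-\infty,0))=0$. Taking $f(t)=\vs(t)-\min\{|\vs(t)|,nt^2\}$ gives
\[
\Theta(E)\ge n\Sigma(E)+\int\min\{|\vs(t)|,nt^2\}\,F_E(\d t).
\]
Letting $n\to\infty$, we find that $\Sigma(E)=0$ and $\Theta_0(E):=\Theta(E)-\int\vs\,\d F_E\ge0$. The two terms under the limit in \eqref{eq:main} now converge separately.
\end{proof}

\begin{remarks}
(1) The atoms must be split off first, even when $M$ is a free L\'evy basis. Let $X$ be a singleton, and let $\Sigma\ne0$ and $F\ne0$. Then $W^*(M)$ is abelian, so it contains no L\'evy-It\^o pair for $(\Sigma,F)$.

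(2) By (M2), the convergence in Theorem~\ref{thm:var}(ii) holds for the increments of every free L\'evy process. For $f(t)=t^k$ this is the convergence in probability anticipated in \cite{AW}; compare \cite{Ya}.
\end{remarks}

\section{Free random measures on rings}\label{sec:rings}

In \cite{CLT} an FCRM is defined on an arbitrary ring $\CR$. The only new feature in that generality is a scalar term.

\begin{theorem}\label{thm:ring}
Let $M$ be an FCRM on a ring $\CR$. There are an additive function $\theta\colon\CR\to\R$ and an FCRM $\hat M$ on the $\delta$-ring generated by $\CR$, affiliated with $W^*(M)$, such that $M=\theta+\hat M$ on $\CR$. Thus $M-\theta$ has the form \eqref{eq:main}.
\end{theorem}

The proof uses Doob's centering \cite{Do}. For selfadjoint $T$, let $\gamma(T)$ be the unique zero of the strictly decreasing function $\psi(s)=\tau(\arctan(T-s))$. Then $\gamma(0)=0$ and $\gamma(T+s)=\gamma(T)+s$.

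\begin{lemma}\label{lem:center}
Let $N$ be an FCRM on a $\sigma$-algebra, with data $(T_\eps)$ and $(\Theta,\Sigma,F)$. Then
\[
\Gamma_N(E)=\Theta(E)+\sum_{\eps\in I(E)}\gamma(T_\eps)
\]
defines a finite signed measure. Its formation commutes with restriction to a measurable subset, and $\Gamma_{N+\eta}=\Gamma_N+\eta$ for every finite signed measure $\eta$.
\end{lemma}

\begin{proof}
Since $|\arctan-\vs|\le\vs^2$, we have $|\psi(0)|\le d(T)$. For $|s|\le1$ we have
\[
-\psi'(s)\ge\tfrac15\tau(1_{[-1,1]}(T))\ge\tfrac15(1-d(T)).
\]
Hence $|\gamma(T)|\le10\,d(T)$ when $d(T)\le1/10$. So the series converges absolutely by Theorem~\ref{thm:kingman}(iii).

Write $\eta=\eta_c+\sum_\eps s_\eps\eps$ with $|\eta_c|$ atomless. By the uniqueness in Theorem~\ref{thm:kingman}, the data of $N+\eta$ are the non-zero operators $T_\eps+s_\eps$ and the triplet $(\Theta+\eta_c,\Sigma,F)$. The same uniqueness shows that the data are compatible with restriction.
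\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
For $U\in\CR$ let $\CS_U$ be the $\sigma$-algebra on $U$ generated by $\CR_U$. The $\delta$-ring generated by $\CR$ is $\bigcup_U\CS_U$.

Fix $U$, and take $\xi,\mu$ from Lemma~\ref{lem:m}. By parts (i) and (iv) of that lemma, $\mu$ extends to a finite measure on $\CS_U$. By part (ii), the FAFRM $N=M-\xi$ satisfies $d(N(E))\le c\mu(E)$ on $\CR_U$. Since $N(E)-N(E')=N(E\setminus E')-N(E'\setminus E)$, the map $N$ is uniformly continuous for the pseudometric $\mu(E\triangle E')$. It therefore has a continuous extension $N_U$ to $\CS_U$, which obeys the same bound. Disjoint sets in $\CS_U$ can be approximated by disjoint sets in $\CR_U$, and limits preserve sums and freeness. Hence $N_U$ is an FCRM.

If $U\subseteq V$, then $N_V-N_U$ is countably additive on $\CS_U$ and scalar on $\CR_U$. By the monotone class theorem it is a finite signed measure on $\CS_U$. Lemma~\ref{lem:center} now shows that the FCRMs $N_U-\Gamma_{N_U}$ are consistent. Together they define $\hat M$, and $M-\hat M$ is scalar and additive on $\CR$.
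\end{proof}

\begin{remarks}
(1) The term $\theta$ cannot be omitted. Let $\CR$ consist of the finite sets $A\subseteq\N$ and their complements in $X=\N\cup\{\infty\}$. Put $M(A)=\#A$ and $M(X\setminus A)=-\#A$. This scalar FCRM has no extension to the generated $\delta$-ring, since $\sum_nM(\{n\})$ diverges.

(2) By Stone's theorem, any ring of sets is isomorphic to the ring of compact open subsets of a locally compact Hausdorff space. There $E_n\downarrow\emptyset$ forces $E_n=\emptyset$ eventually, so every FAFRM becomes an FCRM. After this change of the underlying space, Theorem~\ref{thm:ring} therefore describes all finitely additive free random measures.
\end{remarks}

\section{Non-commuting tuples}\label{sec:tuples}

Let $M_1,\dots,M_r$ be FCRMs on a $\delta$-ring $\CE$, affiliated with $(\CM,\tau)$. We call them \emph{jointly completely random} if the algebras $W^*(M_1(E_j),\dots,M_r(E_j))$ are free whenever the sets $E_j$ are disjoint. As in (M1), the algebras $\CN_A=W^*(M_k(B)\mid B\in\CE_A,\ k\le r)$ are then free for disjoint sets $A$.

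Theorem~\ref{thm:main} attaches operators $T_{k,\eps}$ and a pair $(G_k,P_k)$ to each $M_k$. We put $T_{k,\eps}=0$ if $M_k$ has no atom at $\eps$. The values of $G_k$ and $P_k$ are bounded. So their joint free cumulants $R_n$ (see \cite{NS}) are defined, even if the $M_k$ have no moments.

\begin{theorem}
Let $M_1,\dots,M_r$ be jointly completely random.
\begin{itemize}
\item[(i)] The algebras $W^*(G_1,\dots,G_r)$, $W^*(P_1,\dots,P_r)$ and $W^*(T_{1,\eps},\dots,T_{r,\eps})$, with $\eps$ ranging over the points, are free.
\item[(ii)] The operators $G_k(E)$ form a semicircular family.
\item[(iii)] There are a von Neumann algebra $\CL$ with a faithful normal semifinite trace $\Tr$, and projections $p_k(C)\in\CL$, $C\in\CA_{F_k}$, additive in $C$, such that
\[
R_n\big(P_{k_1}(C_1),\dots,P_{k_n}(C_n)\big)=\Tr\big(p_{k_1}(C_1)\cdots p_{k_n}(C_n)\big),\qquad(n\ge1).
\]
\end{itemize}
\end{theorem}

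\begin{proof}
Fix $U\in\CE$. Apply Lemma~\ref{lem:sep} to $\kappa_1+\dots+\kappa_r$ and $J=\bigcup_kI_k(U)$. Then $T_{k,\eps}=M_k(N_\eps)$, and on $\CE_U$ the diffuse part of every $M_k$ is $M_k(\cdot\setminus\bigcup_\eps N_\eps)$. Thus the tuples at the various points and the tuple of diffuse parts are free, and the diffuse parts are jointly completely random. We may therefore assume that all the $M_k$ are diffuse.

Let each of $x_1,\dots,x_n$ be of the form $G_k(E)$ or $P_k(C)$, with $E\subseteq U$ and $C\subseteq U\times\R$. For $A\in\CE_U$ let $x_j(A)$ be $G_k(E\cap A)$ or $P_k(C\cap(A\times\R))$ accordingly. Theorem~\ref{thm:main}, applied on $\CE_A$, shows that $x_j(A)\in\CN_A$.

Let $\lambda(A)$ be the sum of the variances of the $x_j(A)$. This finite measure is absolutely continuous with respect to $\sum_k\kappa_k$, and hence atomless. If $\lambda(A)\le1$, then
\[
\|x_j(A)\|\le4,\qquad|\tau(x_j(A))|\le\lambda(A),\qquad\|x_j(A)\|_2^2\le2\lambda(A).
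\]
So every mixed moment of the $x_j(A)$ is $O(\lambda(A))$. By the moment-cumulant formula, $R_n(x_1(A),\dots,x_n(A))$ differs from $\tau(x_1(A)\cdots x_n(A))$ by $O(\lambda(A)^2)$. Cumulants add over free summands, and hence
\begin{equation}\label{eq:cum}
R_n(x_1,\dots,x_n)=\lim_\pi\sum_{A\in\pi}\tau\big(x_1(A)\cdots x_n(A)\big),
\end{equation}
along partitions $\pi$ of $U$ with $\max_{A\in\pi}\lambda(A)\to0$.

A semicircular entry satisfies $\|x_j(A)\|\le2\lambda(A)^{1/2}$. If one is present and $n\ge3$, H\"older's inequality makes the terms of \eqref{eq:cum} $O(\lambda(A)^{3/2})$, so the cumulant vanishes. This proves (ii).

A free Poisson element $y$ with parameter $\ell$ satisfies $\tau(y^2-y)=\ell^2$ and $\|y^2-y\|_2^2=\ell^2+4\ell^3+\ell^4$. Hence replacing a Poisson entry by two adjacent copies of it changes the terms of \eqref{eq:cum} by $O(\lambda(A)^{3/2})$, and leaves the cumulant unchanged. In particular
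\[
R_2(G_k(E),P_l(C))=R_3(G_k(E),P_l(C),P_l(C))=0.
\]
All cumulants mixing the two kinds of entries thus vanish, which proves (i).

For (iii), let $\GB$ be the $*$-algebra of non-commutative polynomials without constant term in selfadjoint letters $q_{k,C}$. Let $\phi$ be the linear functional which assigns to each word the corresponding cumulant of the $P_k(C)$. By \eqref{eq:cum}, $\phi$ is positive and tracial. Therefore $\GJ=\{b\mid\phi(b^*b)=0\}$ is a $*$-ideal, and by the previous paragraph it contains $q^2-q$ for every letter $q$.

Equip $\GB/\GJ$ with the inner product $\langle b,c\rangle=\phi(c^*b)$. Left multiplication $L_q$ by a letter is an orthogonal projection, so every $L_b$ is bounded. A word $v$ with first letter $q$ equals $qv$ modulo $\GJ$, so products span the quotient. Thus $\GB/\GJ$ is a Hilbert algebra. Its left von Neumann algebra $\CL$ carries a faithful normal semifinite trace with $\Tr(L_c^*L_b)=\langle b,c\rangle$; see \cite[Part~I, Chapter~6]{Di}. For $v$ and $q$ as above,
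\[
\Tr(L_v)=\Tr(L_q^*L_v)=\phi(qv)=\phi(v).
\]
Put $p_k(C)=L_{q_{k,C}}$. Additivity in $C$ follows from the multilinearity of the cumulants.
\end{proof}

\section{Proof of Theorem~\ref{thm:var}}\label{sec:proof}

We keep the notation of Theorem~\ref{thm:var}. The symbol $\sum_A$ denotes summation over $A\in\pi_n$.

\begin{lemma}\label{lem:first}
Let $N(A)$, $A\in\CE_E$, be selfadjoint operators with laws in $\ID$. Assume that $A\mapsto\CC_{N(A)}$ is finitely additive, and that $|\CC_{N(A)}|\le c_K\kappa(A)$ on each compact $K\subseteq\C^-$. Then
\[
\sum_A\tau\big(g_z(N(A))\big)\longrightarrow\CC_{N(E)}(1/z),\qquad(z\in\C^+).
\]
\end{lemma}

\begin{proof}
Put $u_A=1/H_{N(A)}(z)$. As $\kappa(A)\to0$ we have $\CC_{N(A)}\to0$, hence $N(A)\to0$, and hence $u_A\to1/z$. Cauchy's estimate on a disc around $1/z$ gives, for large $n$ and all $A\in\pi_n$,
\[
|\CC_{N(A)}(u_A)-\CC_{N(A)}(1/z)|\le c\,\kappa(A)\,|u_A-1/z|.
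\]
The sum of the right hand sides tends to $0$. Now use \eqref{eq:Cg} and additivity.
\end{proof}

By \eqref{eq:LK}, the lemma applies to $N=M$.

\begin{proof}[Proof of Theorem~\ref{thm:var}(i)]
Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:zg}
\sum_A\tau\big(zg_z(M(A))\big)\longrightarrow\Theta(E)+\frac{\Sigma(E)}z+\int(zg_z-\vs)\,\d F_E.
\end{equation}
Consider the finite measures
\[
\sigma_n(\d t)=\frac{t^2}{1+t^2}\sum_A\spL\{M(A)\}(\d t),\qquad
\sigma(\d t)=\Sigma(E)\delta_0(\d t)+\frac{t^2}{1+t^2}F_E(\d t).
\]
Taking imaginary parts in \eqref{eq:zg}, we get
\[
\int\frac{1+t^2}{|z-t|^2}\,\sigma_n(\d t)\longrightarrow\int\frac{1+t^2}{|z-t|^2}\,\sigma(\d t),\qquad(z\in\C^+).
\]
For $z=\ci$ this says that the total masses converge. By the uniqueness of the Herglotz representation of positive harmonic functions, $\sigma$ is the only weak limit point of $(\sigma_n)$ on $\R\cup\{\infty\}$. Hence $\sigma_n\to\sigma$ weakly on $\R$.

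If $\alpha=0$, then $f(t)(1+t^2)/t^2$ extends to a bounded continuous function with value $\beta$ at $0$, and (i) follows. Apply this case to the real and imaginary parts of $zg_z(t)-\vs(t)=t^2/z+o(t^2)$, and subtract the result from \eqref{eq:zg}. This gives $\sum_A\tau(\vs(M(A)))\to\Theta(E)$, and (i) follows for all $\alpha$.
\end{proof}

The next lemma links the spectrum of $M(A)$ to the jump variable of $P$. It is proved by perturbing $M$ in the direction of a Poisson integral.

\begin{lemma}\label{lem:cross}
Let $h$ be a Borel function with $0\le h\le c\vs^2$. For every bounded continuous function $\varphi$,
\[
\sum_A\tau\big(\varphi(M(A))P_h(A)\big)\longrightarrow\int\varphi h\,\d F_E.
\]
\end{lemma}

\begin{proof}
Since $P_h(A)\ge0$, the formula
\[
\varrho_n(B)=\sum_A\tau\big(1_B(M(A))P_h(A)\big)
\]
defines a positive measure on $\R$ with total mass $\int h\,\d F_E$. We must show that $\varrho_n\to hF_E$ weakly. Note that $\int h\,\d F_A\le c\kappa(A)$, so that by \eqref{eq:Pmom},
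\begin{equation}\label{eq:L2}
\sum_A\|P_h(A)\|_2^2\longrightarrow\int h^2\,\d F_E.
\end{equation}

Fix $s>0$ and put $N(A)=M(A)+sP_h(A)$. This operator is given by the limit \eqref{eq:model}, with the integrand $t$ replaced by $t+sh(t)$ and the scalar terms unchanged. Its law therefore lies in $\ID$. Passing to the limit in the cumulant transforms gives
\[
\CC_{N(A)}(1/z)=\CC_{M(A)}(1/z)+z\int\Big(\frac1{z-t-sh(t)}-\frac1{z-t}\Big)F_A(\d t),\qquad(z\in\C^+).
\]
The integrand is bounded in modulus by $sh(t)/(\im z)^2$, so Lemma~\ref{lem:first} applies to $N$. Put $Q_A=(z-M(A))^{-1}$ and $Q'_A=(z-N(A))^{-1}$. Applying that lemma to both $N$ and $M$, we obtain
\begin{equation}\label{eq:perturb}
\sum_A\tau(Q'_A-Q_A)\longrightarrow\int\Big(\frac1{z-t-sh(t)}-\frac1{z-t}\Big)F_E(\d t).
\end{equation}
In the algebra of affiliated operators, the resolvent identity gives
\[
Q'_A-Q_A=sQ_AP_h(A)Q_A+s^2Q_AP_h(A)Q'_AP_h(A)Q_A.
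\]
The traces of the first terms add up to $s\int(z-t)^{-2}\varrho_n(\d t)$. The trace of the second term is at most $s^2(\im z)^{-3}\|P_h(A)\|_2^2$ in modulus. Likewise, the integrand in \eqref{eq:perturb} differs from $sh(t)(z-t)^{-2}$ by at most $s^2(\im z)^{-3}h(t)^2$. Dividing by $s$ and using \eqref{eq:L2}, we find that
\[
\limsup_{n\to\infty}\Big|\int\frac{\varrho_n(\d t)}{(z-t)^2}-\int\frac{h(t)F_E(\d t)}{(z-t)^2}\Big|
\le\frac{2s}{(\im z)^3}\int h^2\,\d F_E.
\]
The left hand side does not depend on $s$, so it vanishes. A finite measure is determined by the derivative of its Cauchy transform. Hence $hF_E$ is the only vague limit point of $(\varrho_n)$. The total masses agree, so the convergence is weak.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}(ii)]
Since $\sum_AM(A)=M(E)$, we may assume that $\alpha=0$.

Suppose first that $f$ is bounded and non-negative, so that $f\le c\vs^2$. Put $D_A=f(M(A))-P_f(A)$. This element of $L^2(\tau)$ is affiliated with the algebra generated by $G(A)$ and the $P(C)$ with $C\subseteq A\times\R$. Hence the $D_A$, $A\in\pi_n$, are free. We have
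\[
\sum_A\|D_A\|_2^2=\sum_A\tau\big(f(M(A))^2\big)-2\sum_A\tau\big(f(M(A))P_f(A)\big)+\sum_A\|P_f(A)\|_2^2.
\]
Each of the three sums on the right tends to $\int f^2\,\d F_E$. For the first this follows from part (i), since $f(t)^2=o(t^2)$. For the second it is Lemma~\ref{lem:cross}, and for the third it is \eqref{eq:L2}. Thus $\sum_A\|D_A\|_2^2\to0$. Moreover $\sum_A\tau(D_A)\to\beta\Sigma(E)$, by part (i) and \eqref{eq:Pmom}. It follows from \eqref{eq:sums} that $\sum_AD_A\to\beta\Sigma(E)$ in $L^2(\tau)$. Since $\sum_AP_f(A)=P_f(E)$, this is the assertion.

A general bounded $f$ is the difference of $f+c\vs^2$ and $c\vs^2$, both of which are non-negative for large $c$.

Finally let $f$ be unbounded. Choose continuous functions $\chi_k$ with $1_{[-k,k]}\le\chi_k\le1_{[-k-1,k+1]}$. The assertion holds for each $f\chi_k$, with the same $\beta$, and $P_{f\chi_k}(E)\to P_f(E)$ as $k\to\infty$. For $k\ge2$, \eqref{eq:sums} shows that the support of $\sum_A(f-f\chi_k)(M(A))$ has trace at most
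\[
\sum_A\tau\big((1-\chi_{k-1})(M(A))\big).
\]
By part (i) this tends, as $n\to\infty$, to $\int(1-\chi_{k-1})\,\d F_E$, which is arbitrarily small for large $k$. Hence the convergence in measure passes from the functions $f\chi_k$ to $f$.
\end{proof}

\end{document}
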